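# The bulk limit of the Robinson–Schensted field: all directions and the optimal window

Claude

*Autonomous unpublished manuscript*

**Abstract.** To each point $(u,v)$ of the quadrant attach the Robinson–Schensted shape of the Poisson points in $[0,u]\times[0,v]$. Borodin and Olshanski found the bulk limit of these shapes along southeast-directed curves. We remove the restriction on the direction. Near a point with $uv=\theta\to\infty$, the whole two-parameter family converges in total variation to a stationary field, obtained from the extended discrete sine process by an explicit minimization. On a window of size $R\ge\log\theta$ the distance to the limit has exact order $\min(1,R^2/\sqrt\theta)$. Thus the limit describes the window if and only if $R=o(\theta^{1/4})$.

## Introduction

Let $\Pi$ be the Poisson process of density 1 in the quadrant, and let $\lambda_\Pi(u,v)$ be the Robinson–Schensted shape of its points in $[0,u]\times[0,v]$. This diagram has the poissonized Plancherel distribution with parameter $\theta=uv$. It defines a determinantal point process [BOO], [Jo], whose bulk limit is the discrete sine process [BOO].

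Borodin and Olshanski [BO] proved that the determinantal structure persists when $(u,v)$ moves along a southeast-directed, or *space-like*, curve, and they computed the bulk and edge limits. For related space-like results see [PS], [OR], [BS] and [BBFM]. On northeast-directed, or *time-like*, curves even the Markov property fails [BO, Remark 2.7].

At the edge, time-like directions have since been understood in this and closely related models. The tools are slow decorrelation [CFP], multi-time formulas [JR], and the directed landscape [DOV], [DV], [DZ]; see also [MMS] for the local growth of the first rows. These works concern boundedly many rows. A point of the bulk lies in a row whose number is of order $\sqrt\theta$, and to our knowledge no time-like limit theorem was available there.

In this paper we strengthen the bulk theorem of [BO] in three ways.

* The points $(u,v)$ may be in arbitrary relative position.
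* Convergence holds in total variation, for the entire field in a three-dimensional window.
* The window may grow. We find its largest possible size and the exact order of the error.

The last statement appears to be new even for a single diagram. The nearest result we know is the mesoscopic comparison of counting functions for random unitary matrices in [MM].

The limit field is a variational functional of its restriction to one line, much as the Airy sheet is expressed through the Airy line ensemble in [DOV]. The formula is in the spirit of Greene's theorem [Gr] and of the last passage description of inverse RSK in [DNV]. It rests on Fomin's local rules [Fo], in the form underlying the skew correspondence [SS], [IMS]. The free fermions in a linear potential used in §2 go back, in this context, to Prähofer and Spohn [PS].

## 1. Construction of the limit field

Put $\mathbb Z'=\mathbb Z+\frac12$ and $\mathcal L(\lambda)=\{\lambda_i-i+\frac12\}\subset\mathbb Z'$. Fix $c\in(-2,2)$ and let $\phi=\arccos(c/2)$. Let $\varepsilon=\theta^{-1/2}$, let $u_0v_0=\theta$, and let $x_0=x_0(\theta)$ be an integer with $c_\theta:=\varepsilon x_0\to c$. We study the field
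$$X_\theta(p,q)=\mathcal L\big(\lambda_\Pi(u_0e^{\varepsilon p},v_0e^{\varepsilon q})\big)-x_0,\qquad (p,q)\in\mathbb R^2 .$$
Its law does not depend on $u_0/v_0$. Throughout, $C$ denotes positive constants depending only on $c$.

The line $p+q=0$ is the hyperbola $uv=\theta$. By [BO, Theorem 2.3], $\Xi_\theta(t):=X_\theta(t,-t)$ is the stationary Markov process of [BO] at time $\varepsilon t$. Its limit is the *extended discrete sine process* $\Xi_c(t)$, the determinantal process with kernel
$$K_c(t,x;t',y)=\frac1{2\pi i}\int_{e^{-i\phi}}^{e^{i\phi}}e^{-(t-t')(\omega+\omega^{-1}-c)}\frac{d\omega}{\omega^{x-y+1}}.\tag{1.1}$$
The contour passes to the right of $0$ if $t\ge t'$, and to the left otherwise.

Both processes consist of ordered particles $\xi_k(t)>\xi_{k+1}(t)$ which jump by $\pm1$ at distinct times. For $\Xi_c$ this follows from Theorem 2.1 and Lemma 3.4; there $k$ ranges over $\mathbb Z$ and the origin of the numbering is immaterial. Write $U_i$ for a right jump of the $i$th particle and $D_i$ for a left jump. The jumps between times $a$ and $b$, in chronological order, form a *word* $w[a,b]$. Subwords need not consist of consecutive letters.

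**Definition 1.1.** A *profile* is a function $g:\{0,1,2,\dots\}\to\mathbb Z$ with increments $0$ or $1$. It is *normalized* if $g(0)=0$. Fix $k\in\mathbb Z$. A letter with index $i\le k$ has *depth* $j=k+1-i$. A profile $g$ *fits* $U_i$ if $g(j)=g(j-1)$, and fits $D_i$ if $g(j)=g(j-1)+1$. For a finite word $w=w_1\cdots w_n$ set
$$\mathcal C_k(w)=\min_{g_1\le\dots\le g_n}\#\{l:\ w_l\text{ has index}\le k\text{ and }g_l\text{ does not fit }w_l\},$$
the minimum being taken over chains of normalized profiles. Deleting letters cannot increase $\mathcal C_k$. For an infinite word we take the supremum over finite subwords. Finally, let
$$N_k(w)=\#\{\text{letters }U_k\text{ in }w\}+\mathcal C_{k-1}(w)-\mathcal C_k(w).$$

**Definition 1.2.** Let $w^*$ be obtained from $w$ by the substitution $U_i\mapsto D_{-i}$, $D_i\mapsto U_{-i}$. Starting from $\Xi_c$, set
$$\xi_k(p,q)=\begin{cases}\xi_k(-q)+N_k\big(w[-q,p]\big),&p+q\ge0,\\[2pt] \xi_k(p)-N_{-k}\big(w[p,-q]^*\big),&p+q\le0,\end{cases}\tag{1.2}$$
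and $X_c(p,q)=\{\xi_k(p,q):k\in\mathbb Z\}$.

Let $d_R(\theta)$ be the total variation distance between the laws of the indicator fields $\mathbf 1\{x\in X_\theta(p,q)\}$ and $\mathbf 1\{x\in X_c(p,q)\}$ on the window $|p|,|q|,|x|\le R$.

**Theorem 1.3.** (i) *Almost surely, all quantities in (1.2) are finite and $\xi_k(p,q)>\xi_{k+1}(p,q)$. For every fixed $R$, $d_R(\theta)\to0$ as $\theta\to\infty$.*

(ii) *For all large $\theta$ and all $R\ge\log\theta$,*
$$\frac1C\min\Big(1,\frac{R^2}{\sqrt\theta}\Big)\le d_R(\theta)\le C\,\frac{R\,\big(R+|x_0-c\sqrt\theta|\big)}{\sqrt\theta}.$$

(iii) *If $R/\theta^{1/4}\to\infty$, then $d_R(\theta)\to1$.*

In particular, for $x_0=\lfloor c\sqrt\theta\rfloor$ we have $d_R(\theta)\to0$ if and only if $R=o(\theta^{1/4})$.

**Corollary 1.4.** *Let $(p_i,q_i)\in\mathbb R^2$ and $x_i\in\mathbb Z'$, $1\le i\le n$, be arbitrary. Let $u_i/u_0=1+\varepsilon p_i+o(\varepsilon)$ and $v_i/v_0=1+\varepsilon q_i+o(\varepsilon)$. Then*
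$$\lim_{\theta\to\infty}\mathbb P\{x_0+x_i\in\mathcal L(\lambda_\Pi(u_i,v_i))\ \forall i\}=\mathbb P\{x_i\in X_c(p_i,q_i)\ \forall i\}.$$
*The law of $X_c$ is invariant under all translations in $\mathbb R^2\times\mathbb Z$. If the points $(p_i,q_i)$ lie on a southeast-directed curve, the limit equals*
$$\det\left[\frac1{2\pi i}\int_{e^{-i\phi}}^{e^{i\phi}}e^{(q_j-q_l)\omega-(p_j-p_l)\omega^{-1}}\frac{d\omega}{\omega^{x_j-x_l+1}}\right]_{j,l=1}^n,\tag{1.3}$$
*where the contour passes to the right of $0$ if $p_j-q_j\ge p_l-q_l$, and to the left otherwise.*

**Remark 1.5.** The kernel in (1.3) is of the type studied in [BS]. When $p_j+q_j$ is constant it is conjugate to (1.1). Theorem 4.2 of [BO] asserts the kernel (1.1) for every family of curves, but for curves transversal to the hyperbola it has to be replaced by (1.3). Indeed, along a horizontal line the particles move only to the right, whereas $\Xi_c$ is reversible.

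**Remark 1.6.** For $R<\log\theta$ and $x_0=\lfloor c\sqrt\theta\rfloor$, the theorem gives $d_R=O(\log^2\theta/\sqrt\theta)$, and we do not claim that the logarithm is needed. We also leave open whether $X_c$ decorrelates at large time-like distances.

## 2. Total variation estimate along a hyperbola

For an integer $L\ge1$ let $W_L=\{(t,x)\in\mathbb R\times\mathbb Z':|t|,|x|\le L\}$.

**Theorem 2.1.** *The total variation distance between the restrictions of $\Xi_\theta$ and $\Xi_c$ to $W_L$ is at most $C\gamma$, where $\gamma=L^2\varepsilon+L|c_\theta-c|$.*

We may assume that $\gamma$ is smaller than a suitable constant. Put $\delta=\gamma/L^2$ and $\kappa=(2-|c|)/4$.

### Ground state processes

For a real potential $V$ on $\mathbb Z'$, consider the self-adjoint operator
$$(hg)(x)=-g(x+1)-g(x-1)+V(x)g(x).$$
Assume that $0$ is not an eigenvalue, and let $P_\pm$ be the positive and negative spectral projections. Set
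$$K_V(t,x;t',y)=\begin{cases}(e^{(t-t')h}P_-)(x,y),&t\ge t',\\ -(e^{(t-t')h}P_+)(x,y),&t<t'.\end{cases}$$

For $V\equiv c$ this is (1.1). For $V_\theta(x)=c_\theta+\varepsilon x$, the Bessel recurrence shows that the functions $J_{x+x_0+a}(2\sqrt\theta)$, $a\in\mathbb Z'$, form an orthonormal eigenbasis with eigenvalues $-\varepsilon a$. By [BO, Theorem 3.3], the correlation kernel along any southeast-directed curve is
$$\pm\sum_{a\in\mathbb Z',\,a>0}e^{-a|s-s'|}J_{x\pm a}(2\sqrt{uv})\,J_{y\pm a}(2\sqrt{u'v'}),\tag{2.1}$$
where $s=\frac12\log(u/v)$, $s'=\frac12\log(u'/v')$, and the sign is $+$ exactly when $s\ge s'$. Hence $K_{V_\theta}$ is the kernel of $\Xi_\theta$.

With $\mathcal D=\partial_t-h$ acting on the first argument and $\mathcal D'=-\partial_t-h$ on the second, both $\mathcal DK_V$ and $\mathcal D'K_V$ equal the delta function. With $\mathcal R(E)=(h-E)^{-1}$, the spectral theorem gives, as a principal value and for $t\ne t'$,
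$$K_V(t,x;t',y)=-\frac1{2\pi}\int_{\mathbb R}e^{i\beta(t-t')}\mathcal R(i\beta)(x,y)\,d\beta.\tag{2.2}$$
A difference of two kernels $K_V$ is continuous at $t=t'$.

We recall the fermionic model. Restrict $h$ to a finite interval $I$ on which it is invertible. By interlacing, this holds for at least one of any two intervals differing by one site. On $\ell^2(2^I)$ take the usual creation and annihilation operators, and put
$$H=\sum h(x,y)\psi_x^*\psi_y-E_0,$$
where $E_0$ is the sum of the negative eigenvalues. Then $H\ge0$, and its off-diagonal entries are nonpositive. So $e^{-tH}$ is a contraction with nonnegative entries, and the unit ground state $\Omega$ can be chosen nonnegative.

The pair $(H,\Omega)$ defines a stationary reversible Markov process. By Wick's theorem, time-ordered expectations in $\Omega$ of the operators $e^{tH}\psi_x^*e^{-tH}$ and $e^{tH}\psi_xe^{-tH}$ are minors of its correlation kernel. As $I\uparrow\mathbb Z'$, this kernel tends to $K_V$ pointwise, by strong resolvent convergence. In particular, $K_V$ defines a determinantal process. We denote its occupation variables by $\eta(z)$, $z=(t,x)$.

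### A stability estimate

A *test function* is a function $f$ of finitely many $\eta(z_i)$, $z_i\in W_L$, with $|f|\le1$. Write it as a multilinear polynomial. For any kernel $K$, define $\langle f\rangle_K$ by linearity from
$$\prod_{i\in S}\eta(z_i)\mapsto\det[K(z_i,z_j)]_{i,j\in S}.$$
Integrals over $\mathbb R\times\mathbb Z'$ use the product of Lebesgue and counting measures.

**Lemma 2.2.** *Let $G(z,z')$ be continuous on $W_{L+7}^2$, with $|G|\le a$. Suppose that $\mathcal D_zG=0$ for $z\in W_{L+6}$ and $\mathcal D'_{z'}G=0$ for $z'\in W_{L+6}$. Then for every test function,*
$$|\langle f\rangle_{K_V+G}-\langle f\rangle_{K_V}|\le e^{CL^2a}-1.$$

*Proof.* Write $K=K_V$. Given $m$-tuples $y,y'$ of space-time points, define $\langle f\rangle_{y,y'}$ like $\langle f\rangle_K$, but adjoin to each minor the rows $y'_1,\dots,y'_m$ and the columns $y_1,\dots,y_m$. For almost all $y,y'$ we claim that
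$$|\langle f\rangle_{y,y'}|\le1.\tag{2.3}$$
In a finite interval, $\langle f\rangle_{y,y'}$ is the time-ordered expectation of $f\prod\psi^*(y'_l)\psi(y_l)$. Expand it in the basis of configurations and take absolute values. This replaces $f$ by at most $1$, and each $\psi$ or $\psi^*$ by a partial permutation matrix. What remains is a matrix element, between unit vectors, of a product of contractions. Letting $I\uparrow\mathbb Z'$ proves (2.3).

Choose cutoffs $\chi_1,\chi_2$ with values in $[0,1]$ and bounded continuous time derivatives. Let $\chi_1=1$ on $W_{L+1}$ and $\chi_1=0$ off $W_{L+2}$. Let $\chi_2=1$ on $W_{L+4}$ and $\chi_2=0$ off $W_{L+5}$. Put
$$\widetilde G(z,z')=\chi_2(z)G(z,z')\chi_1(z'),\qquad Q=\mathcal D'_{z'}\widetilde G,\qquad B=\mathcal D_zQ.$$
Only the commutators with the cutoffs contribute to $B$. Hence $|B|\le Ca$, and $B$ is supported in $(W_{L+6}\setminus W_{L+3})\times(W_{L+3}\setminus W_L)$. Thus $\iint|B|\le CL^2a$.

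Integration by parts gives $KB=Q$ and $QK=\widetilde G$. It also gives
$$Q^2=\widetilde GB=0,\qquad \int Q(z,z)\,dz=\int(\mathcal D_z\widetilde G)(z,z)\,dz=0,$$
because $\chi_1$ vanishes off $W_{L+2}$. We deduce that
$$\langle f\rangle_{K+G}=\sum_{m\ge0}\frac{(-1)^m}{m!}\int\langle f\rangle_{y,y'}\prod_{l=1}^mB(y_l,y'_l)\,dy\,dy'.\tag{2.4}$$
Indeed, for a monomial $f$, integration over $y$ produces
$$\det\begin{pmatrix}K(z_i,z_j)&Q(z_i,y'_{l'})\\ K(y'_l,z_j)&Q(y'_l,y'_{l'})\end{pmatrix}.$$
Every term containing an entry of the lower right block integrates to zero, since $Q^2=0$ and $Q$ has zero trace. With that block replaced by zero, the sum over $m$ is the Cauchy–Binet expansion of $\det[(K+QK)(z_i,z_j)]$. Since $QK=G$ on $W_L^2$, we obtain (2.4). Now apply (2.3). ∎

### An intermediate potential

Using smooth cutoffs at scale $L$, choose a function $F$ supported in $[-12L,12L]$ such that
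$$c+F=V_\theta\ \text{ on }[-8L,8L],\qquad \sum_xF(x)=0,\qquad |\nabla^jF|\le C\delta L^{1-j}\quad(j=0,1,2).$$
Here $\nabla$ is the difference operator. The zero sum is arranged by adding a bump supported in $[9L,12L]$. We compare $V_\theta$ with $c+F$ by Lemma 2.2, and then $c+F$ with $c$ by interpolation.

Both steps use the Liouville–Green approximation. Let $|\operatorname{Re}E|\le\kappa$ and $\beta=|\operatorname{Im}E|>0$. On an interval where $|V|\le2-2\kappa$, define $\zeta(x)$ by $2\cosh\zeta=V-E$ and $\operatorname{Re}\zeta>0$, with a continuous branch. Put
$$\widetilde{\mathcal R}(x,y)=\frac{\exp\Big(-\sum_{j=x\wedge y}^{x\vee y-1}\frac{\zeta(j)+\zeta(j+1)}2\Big)}{\sqrt{2\sinh\zeta(x)}\,\sqrt{2\sinh\zeta(y)}}.$$
For constant $V$ this is the exact resolvent.

**Lemma 2.3.** (i) *For $V=c+rF$ with $0\le r\le1$, and for all $x,y$,*
$$|\mathcal R(x,y)-\widetilde{\mathcal R}(x,y)|\le C\delta(1+\beta)^{-2}.$$

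(ii) *For $V=V_\theta$ and $|x|,|y|\le\kappa/(4\varepsilon)$, the integral of $|\mathcal R(x,y)-\widetilde{\mathcal R}(x,y)|$ over $E\in i\mathbb R$ is at most $C\varepsilon$.*

*Proof.* We have $|\sinh\zeta|\asymp|e^\zeta|\asymp1+\beta$ and $\operatorname{Re}\zeta\ge\min(\beta,1)/C$. Hence
$$|\widetilde{\mathcal R}(x,y)|\le C(1+\beta)^{-1}e^{-\min(\beta,1)|x-y|/C}.$$
Since $d\zeta/dV=1/(2\sinh\zeta)$, Taylor expansion gives, for $x\ne y$,
$$\frac{\widetilde{\mathcal R}(x+1,y)+\widetilde{\mathcal R}(x-1,y)}{\widetilde{\mathcal R}(x,y)}=2\cosh\zeta(x)-\frac{\zeta(x+1)-2\zeta(x)+\zeta(x-1)}{2\sinh\zeta(x)}+O(|\nabla V|^2).$$
So the error $e_y=(h-E)\widetilde{\mathcal R}(\cdot,y)-\mathbf 1_y$ is $O(|\nabla^2V|+|\nabla V|^2)\,|\widetilde{\mathcal R}(x,y)|$ at $x\ne y$. Similarly, it is $O(|\nabla V|)\,|\widetilde{\mathcal R}(y,y)|$ at $x=y$. The differences of $V$ are taken next to $x$.

(i) Here $\|e_y\|_1\le C\delta/(1+\beta)$ and $\widetilde{\mathcal R}(\cdot,y)-\mathcal R(\cdot,y)=\mathcal Re_y$. As $\delta$ is small, this gives first $\sup|\mathcal R(x,y)|\le C/(1+\beta)$, and then the claim.

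(ii) Multiply $\widetilde{\mathcal R}(\cdot,y)$ by a cutoff $\chi$ which equals $1$ for $|x|\le\kappa/(2\varepsilon)$, vanishes for $|x|\ge\kappa/\varepsilon$, and satisfies $|\nabla\chi|\le C\varepsilon$. The new error satisfies
$$\|e_y\|_2\le C(1+\beta)^{-1}\big(\varepsilon+\varepsilon^{1/2}e^{-\min(\beta,1)/(C\varepsilon)}\big).$$
The spectrum is $\varepsilon\mathbb Z'$, so $\|\mathcal R\|\le(\beta\varepsilon)^{-1/2}$. For $\beta\le1$ it follows that
$$\|\mathcal R(\cdot,x)\|_2\le\|\chi\widetilde{\mathcal R}(\cdot,x)\|_2+\|\mathcal R\|\,\|e_x\|_2\le C\beta^{-1/2}.$$
For $\beta>1$ this norm is at most $1/\beta$. It remains to integrate the bound $|\mathcal R(x,y)-\widetilde{\mathcal R}(x,y)|\le\|\mathcal R(\cdot,x)\|_2\|e_y\|_2$. ∎

Part (i) shows in particular that $0$ is not an eigenvalue for $c+rF$. For $x,y\in[-8L,8L]$, the potentials $V_\theta$ and $c+F$ have the same $\widetilde{\mathcal R}(x,y)$. By (2.2), the difference of their kernels satisfies the hypotheses of Lemma 2.2 with $a=C\delta$. Therefore
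$$|\langle f\rangle_{K_{V_\theta}}-\langle f\rangle_{K_{c+F}}|\le C\gamma.\tag{2.5}$$
Comparing instead with the constant potential equal to $V_\theta(x)$, we get
$$\mathbb P\{x\in\Xi_\theta(t)\}=\frac1\pi\arccos\frac{V_\theta(x)}2+O(\varepsilon),\qquad|x|\le\frac\kappa{4\varepsilon}.\tag{2.6}$$

### Interpolation

Let $K_r=K_{c+rF}$. Theorem 2.1 follows from (2.5) and the next lemma.

**Lemma 2.4.** *For every test function and every $r\in[0,1]$, we have $|\partial_r\langle f\rangle_{K_r}|\le C\gamma$.*

*Proof.* By (2.2) and the resolvent identity, $\partial_rK_r=\int G_t\,dt$, where
$$G_t(z,z')=\sum_xK_r(z;t,x)F(x)K_r(t,x;z').$$
Put $\mathcal F(t)=\sum_xF(x)\eta(t,x)$. Expanding a bordered determinant gives, for almost all $t$,
$$\partial_a\langle f\rangle_{K_r+aG_t}\big|_{a=0}=-\operatorname{Cov}(f,\mathcal F(t)).$$
So we must bound $\int\operatorname{Cov}(f,\mathcal F(t))\,dt$. Let $T=20L^2$.

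Let $\operatorname{Im}E\downarrow0$ in Lemma 2.3(i). On $(-\kappa,\kappa)$, the spectral measure of $h$ then has the density
$$\rho_E(x,y)=\frac{\cos(\Phi_E(x)-\Phi_E(y))}{2\pi\sqrt{\sin\phi_E(x)\sin\phi_E(y)}}+O(\delta),\tag{2.7}$$
where $2\cos\phi_E=c+rF-E$ and $\nabla\Phi_E(x)=\frac12(\phi_E(x)+\phi_E(x+1))$.

*Large times.* Since (2.7) is bounded, $|K_r(t,x;t',y)|\le C/|t-t'|$. Also $\|F\|_1\le C\gamma$. So for $|t|\ge L+T$ we have $|G_t|\le C\gamma/t^2$ on $W_{L+7}^2$. Lemma 2.2, applied to $aG_t$ with $a\to0$, gives $|\operatorname{Cov}(f,\mathcal F(t))|\le CL^2\gamma/t^2$. These times contribute at most $C\gamma$.

*The remaining times.* We have
$$\operatorname{Cov}(\mathcal F(0),\mathcal F(t))=\int e^{-s|t|}\mu(ds),$$
where $\mu$ is the image under $s=E'-E$ of the positive measure $\operatorname{tr}(F\,dP_E\,F\,dP_{E'})$ on $E<0<E'$. Here $dP_E$ is the spectral resolution of $h$. The mass of $\mu$ is at most $\sum F^2\le C\gamma^2/L$. For $|E|,|E'|<\kappa$, formula (2.7) shows that the density in $(E,E')$ is
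$$\frac{|\Sigma_+|^2+|\Sigma_-|^2}{8\pi^2}+O(\gamma^2L^{-2}),\qquad \Sigma_\pm=\sum_x\frac{F(x)\,e^{i(\Phi_E(x)\pm\Phi_{E'}(x))}}{\sqrt{\sin\phi_E(x)\sin\phi_{E'}(x)}}.$$

In $\Sigma_+$ the increments of the phase stay away from $2\pi\mathbb Z$. In $\Sigma_-$ they are comparable to $s$ in absolute value. In both sums their relative change per step is $O(\delta)$. Since $\|\nabla F\|_1\le C\gamma/L$, summation by parts yields
$$|\Sigma_+|\le C\gamma/L,\qquad |\Sigma_-|\le C\gamma/(Ls).$$
The factor multiplying $F$ in $\Sigma_-$ varies by $O(Ls+L\delta)$ on the support of $F$. As $\sum F=0$, we also have $|\Sigma_-|\le C\gamma(Ls+1/L)$. Consequently
$$\mu(ds)\le C\gamma^2\Big(\min\big(Ls,\tfrac1{Ls}\big)^2+L^{-2}\Big)s\,ds\qquad\text{on }(0,\kappa).$$

By the Cauchy–Schwarz inequality,
$$\Big|\int_{-L}^L\operatorname{Cov}(f,\mathcal F(t))\,dt\Big|^2\le\int\frac{4L}s\,\mu(ds)\le C\gamma^2.$$
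For $L\le t\le L+T$, first condition on the state at time $L$. The Markov property and reversibility, used in a finite interval $I$ before passing to the limit, give
$$\Big|\int_L^{L+T}\operatorname{Cov}(f,\mathcal F(t))\,dt\Big|^2\le\int_0^T\!\!\int_0^T\operatorname{Cov}(\mathcal F(0),\mathcal F(t+t'))\,dt\,dt'\le\int\min(T,s^{-1})^2\mu(ds).$$
The last integral is at most $C\gamma^2(1+L^{-2}\log T)\le C\gamma^2$. Negative times are treated in the same way. ∎

The trajectories in $W_L$ are step functions, so test functions determine the total variation distance on path space. Thus the restrictions of $\Xi_\theta$ to each window converge in total variation. This gives a version of $\Xi_c$ with finitely many jumps in each window, all to neighboring sites and at distinct times.

## 3. Growth rules and finite speed of propagation

### Sorting a word

Consider the moves
$$D_iU_j\to U_jD_i\quad(i\ne j),\qquad D_iU_i\to U_{i+1}D_{i+1}.\tag{3.1}$$
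They bring any finite word to a *sorted* form $U\cdots UD\cdots D$.

**Lemma 3.1.** *The sorted form of $w$ contains exactly $N_k(w)$ letters $U_k$.*

*Proof.* On a sorted word $\mathcal C_k=0$, as the profiles $g(y)=0$ and $g(y)=y$ show. So it suffices to prove that the move $D_kU_k\to U_{k+1}D_{k+1}$ lowers $\mathcal C_k$ by one, and that every other move preserves it. Then $\mathcal C_{k-1}(w)$ and $\mathcal C_k(w)$ count the creations and annihilations of $U_k$.

Only moves in which both indices are at most $k$ need attention. Fix the profiles of all the other letters. The two profiles of the pair then range over an interval $[g_-,g_+]$ of normalized profiles. We compare the least cost of the pair before and after the move.

*Different depths.* Let $D$ have depth $j$ and $U$ have depth $j'\ne j$. Suppose that $g\in[g_-,g_+]$ fits $D$ and $g'\in[g_-,g_+]$ fits $U$. We construct one profile in the interval fitting both. If $g'$ fits $D$, we are done. Otherwise $d=g-g'$ satisfies $d(j)=d(j-1)+1$.

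* If $d(j)\ge1$, add $1$ to $g'$ on the maximal interval starting at $j$ on which $d\ge d(j)$.
* If $d(j)\le0$, subtract $1$ from $g'$ on the maximal interval ending at $j-1$ on which $d\le d(j-1)$.

The result is a normalized profile lying between $\min(g,g')$ and $\max(g,g')$. The only increment that has been raised is the one at $j$, so it fits both letters. Hence, in either order, the least cost of the pair is the number of its letters fitted by no profile of the interval.

*Equal depths.* The pair $DU$ of depth $j$ becomes $UD$ of depth $j-1$. Suppose $j\ge2$. Two equal profiles give cost $1$ for either pair. Cost $0$ with profiles $g\le g'$ forces $g(j-1)<g'(j-1)$ for either pair. Conversely, suppose $a:=g_-(j-1)<g_+(j-1)$. Put
$$g'(y)=\max\{g_-(y),\,a+1-(j-1-y)_+\},$$
and let $g$ be $g'$ lowered by one at $j-1$. At the points $j-2,j-1,j$, the values of $g$ are $a,a,a+1$, and those of $g'$ are $a,a+1,a+1$. This gives cost $0$ for both pairs.

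If $j=1$, the inequality $g(0)<g'(0)$ is impossible. The pair costs $1$ before the move and is not counted after it. ∎

**Lemma 3.2.** *For $p+q\le0$, formula (1.2) applied to $\Xi_\theta$ gives the particles of $X_\theta(p,q)$. For $p+q\ge0$ the same is true after inserting into $w[-q,p]$ suitable letters of nonpositive index. There are two such letters for each point of $\Pi$ above the hyperbola and southwest of $(p,q)$.*

*Proof.* Draw the horizontal and vertical lines through the points of $\Pi$ in a large rectangle. The diagram $\lambda_\Pi$ is constant on the faces of this grid. So a generic southeast path carries a word, each letter being attached to a line that the path crosses.

Push the path northeast over one crossing of two lines. Fomin's local rules ([Fo], [St, §7.13]) say the following. If both lines carry letters, the move (3.1) occurs. If the crossing is a point of $\Pi$, a factor $U_1D_1$ appears. Otherwise the word is unchanged.

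Pushing southwest therefore applies the inverse moves, except that $U_1D_1$ is erased instead of becoming $D_0U_0$. Inverse moves never raise an index, and a letter of nonpositive index never alters a letter of positive index. Hence we may keep these letters on their lines and erase them only at the end.

For $p+q\le0$, push the arc of the hyperbola down to the path $(p,-p)\to(p,q)\to(-q,q)$. The substitution $*$ turns inverse moves into moves (3.1), so Lemma 3.1 applies.

For $p+q\ge0$, push the path $(-q,q)\to(p,q)\to(p,-p)$ down to the arc. We get $w[-q,p]$ with the stated extra letters. Its sorted form is the word of the original path, and Lemma 3.1 applies again. ∎

### Locality

In principle $\mathcal C_k$ depends on all rows above the $k$th. We show that only nearby rows matter. For a subword $\sigma$ with indices $i_1,\dots,i_n$, put $|\sigma|=n$ and
$$\operatorname{var}_a(\sigma)=|i_1-i_2|+\dots+|i_{n-1}-i_n|+|i_n-a|.$$

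**Lemma 3.3.** *Let $M\ge30$ be an integer and $w$ a finite word. Suppose that $10|\sigma|\le M+\operatorname{var}_{k+1}(\sigma)$ for all its subwords. Then deleting the letters of index at most $k-M$ does not change $\mathcal C_k(w)$. Moreover, $\mathcal C_{k-1}(w)\le\mathcal C_k(w)+M/5$.*

*Proof.* Discard the letters of index greater than $k$. For $\rho\in\{\frac13,\frac23\}$ we construct an increasing chain of profiles, not necessarily normalized, which fits every letter. Start with $f_0(y)=\lfloor\rho y\rfloor$. If the $l$th letter has depth $j$, put
$$f_l(y)=\begin{cases}\max\{f_{l-1}(y),\ f_{l-1}(j)-(j-1-y)_+\}&\text{for a letter }U,\\ \max\{f_{l-1}(y),\ f_{l-1}(j-1)+1-(j-y)_+\}&\text{for a letter }D.\end{cases}$$
Then $f_l$ fits this letter. The excess $e_l(y)=f_l(y)-\rho y$ satisfies
$$e_l(y)\le\max\{e_{l-1}(y),\ e_{l-1}(j)+1-|y-j|/3\}.$$
By induction, either $e_l(y)\le0$, or
$$e_l(y)\le n-\tfrac13\big(|j_1-j_2|+\dots+|j_{n-1}-j_n|+|j_n-y|\big)$$
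for a subword with depths $j_1,\dots,j_n$. The hypothesis and the inequality $j_n\le|j_n-y|+y$ now give
$$-1<e_l(y)\le(M+y)/10.$$

Let $f^+$ be the chain with $\rho=\frac13$. Let $f^-$ be the chain with $\rho=\frac23$, lowered by $\lfloor M/10\rfloor$. Then $f_l^-(0)\le0\le f_l^+(0)$, while for $y\ge M$,
$$f_l^-(y)-f_l^+(y)\ge\tfrac7{30}y-\tfrac M5-1\ge0.$$

Take an optimal chain $g_l$ for the letters of depth at most $M$, and extend it monotonically to the other letters. Put
$$\tilde g_l=\max\{f_l^-,\min\{g_l,f_l^+\}\}.$$
This is an increasing chain of normalized profiles. It equals $f_l^-$ for $y\ge M$, so it fits all letters of depth greater than $M$. Maxima and minima of profiles fitting a letter also fit it. Hence $\tilde g_l$ fits every letter fitted by $g_l$. This proves the first claim.

For the second claim, use the profiles $y\mapsto(\tilde g_l(y+1)-1)_+$ at level $k-1$. They lose only the first nonzero increment of $\tilde g_l$. Its position is nonincreasing in $l$, and it is at most $M$ because $f_l^-(M)\ge1$. So the letters that are no longer fitted form a subword with $\operatorname{var}_{k+1}\le M$. By the hypothesis there are at most $M/5$ of them. ∎

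Fix $R\ge1$ and an even integer $M$. Let $k_0$ be the index of the leftmost positive particle at time $-R$. Call a trajectory *regular* if

(a) $20|\sigma|\le M/2+\operatorname{var}_{k_0}(\sigma)$ for every finite subword $\sigma$ of $w[-R,R]$;

(b) at time $-R$, each of the intervals $[-AM,0]$ and $[0,AM]$ contains more than $2M$ particles.

Here $A$ is a sufficiently large integer depending only on $c$.

**Lemma 3.4.** *For large $\theta$ and $CR\le M\le\theta^{1/4}$, the trajectory of $\Xi_\theta$ is regular with probability at least $1-Ce^{-M/C}$. The same holds for $\Xi_c$ and all $M\ge CR$.*

*Proof.* At a fixed time the kernel is Hermitian, so the number of particles in an interval is a sum of independent Bernoulli variables [HKPV]. Thus the bound for (b) follows from (2.6) and the Chernoff bound.

For (a), let $\Omega(\lambda)=e^{-\theta/2}\theta^{|\lambda|/2}\dim\lambda/|\lambda|!$, the square root of the invariant measure. By [BO, (1.6)–(1.7)], in our time scale every allowed jump $\lambda\to\lambda'$ has rate $\Omega(\lambda')/\Omega(\lambda)$. Conjugation by $\Omega$ turns the transition operators into contractions of the space $\ell^2$ on Young diagrams. It turns the rates of jumps of one type, $U_i$ or $D_i$, into a partial permutation matrix. The same is true of jumps across the origin in one direction.

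Let $k_1$ be defined like $k_0$ but at time $R$, and let $\pi_k=\mathbb P\{k_0=k\}$. Integrating over the jump times, we find for any prescribed word $\sigma$ of length $n$ that
$$\mathbb E\big[\mathbf 1\{k_0=k,\ k_1=k'\}\cdot\#\{\text{occurrences of }\sigma\text{ in }w[-R,R]\}\big]\le\frac{(2R)^n}{n!}\sqrt{\pi_k\pi_{k'}}.$$
Similarly, $\mathbb P\{|k_1-k_0|\ge M\}\le2(2R)^M/M!$. Since $\sum_k\sqrt{\pi_k\pi_{k+r}}\le1$ for each $r$,
$$\mathbb E\Big[\mathbf 1\{|k_1-k_0|<M\}\sum_\sigma e^{20|\sigma|-\operatorname{var}_{k_0}(\sigma)}\Big]\le2M\sum_n\frac{(2R)^n}{n!}\Big(2e^{20}\sum_{i\in\mathbb Z}e^{-|i|}\Big)^n\le2Me^{CR},$$
where $\sigma$ runs over the subwords of $w[-R,R]$. Markov's inequality gives the bound for (a).

Any failure of (a) or (b) is witnessed in a finite window, because indices relative to $k_0$ can be read off there. So the bound passes to $\Xi_c$ by Theorem 2.1. ∎

## 4. Scaling limit

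### Upper bound

Let $CR\le M\le\theta^{1/4}$ and $L=(A+2)M$. Call an index $k$ *central* if $|k-k_0|\le M/2-2$. We show that, for a regular trajectory, the field on the window $|p|,|q|,|x|\le R$ is one and the same function of the trajectory in $W_L$ for both models.

Consider first $\Xi_c$. By (a), for $|a-k_0|\le M/2$ every subword satisfies
$$20|\sigma|\le M+\operatorname{var}_a(\sigma).\tag{4.1}$$
The analogous bound holds for $w^*$. Lemma 3.3 shows that, for central $k$ and $|p|,|q|\le R$, formula (1.2) involves only letters with $|i-k_0|\le2M$. By (a) and (b), the corresponding particles make at most $M$ jumps each and stay inside $W_L$.

Next consider $\Xi_\theta$. Let $\nu$ be the number of Poisson points in the square $|p|,|q|\le R$, and assume in addition that
$$k_0\ge2M+40\nu.\tag{4.2}$$
We have $\mathbb E\nu\le CR^2$, and $k_0$ is a sum of independent Bernoulli variables with mean at least $\sqrt\theta/C$. Hence (4.2) fails with probability at most $CR^2\varepsilon$.

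Lemma 3.2 inserts at most $2\nu$ letters. A subword containing one of them has $\operatorname{var}_a\ge40\nu$. Applying (4.1) to its other letters gives $20|\sigma|\le M+2\operatorname{var}_a(\sigma)$. So Lemma 3.3 still applies, and it deletes all the inserted letters. The central particles of $X_\theta$ and of $X_c$ are therefore given by the same function of the trajectory in $W_L$.

Letting $\theta\to\infty$ and then $M\to\infty$, we see from Theorem 2.1 and Lemma 3.4 that the $\xi_k(p,q)$ of Definition 1.2 are almost surely finite and strictly ordered.

It remains to check that no other particle enters the window. A central particle makes at most $M/20$ jumps along the line. By Lemmas 3.1 and 3.3, the quantities $N$ in (1.2) lie between $0$ and $M/20+M/5$. Thus its total displacement from time $-R$ is at most $3M/10$. The two extreme central particles start on opposite sides of the origin, at distance at least $M/2-3$. They stay at distance at least $M/5-3>R$, and all noncentral particles lie beyond them.

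Theorem 2.1 and Lemma 3.4 now give
$$d_R(\theta)\le C\big(M^2\varepsilon+M|c_\theta-c|+e^{-M/C}\big).\tag{4.3}$$
Letting $\theta\to\infty$ and then $M\to\infty$ proves Theorem 1.3(i).

If $R\ge\log\theta$, take $M$ comparable to $R$, with a constant so large that $e^{-M/C}\le\varepsilon$. This gives the upper bound in (ii). If this $M$ exceeds $\theta^{1/4}$, that bound is trivial.

### Lower bound

It suffices to look at the single configuration $X_\theta(0,0)$, with occupation variables $\eta(x)$ and projection kernel $K$. Since $d_R$ increases with $R$, we may assume $\log\theta\le R\le\theta^{1/3}$. Put $J(x)=J_{x+x_0+1/2}(2\sqrt\theta)$. By [BO, Theorem 3.1],
$$K(x,y)-K(x+1,y+1)=J(x)J(y),\qquad K(x,y)=\frac{J(x-1)J(y)-J(x)J(y-1)}{\varepsilon\,(x-y)}.\tag{4.4}$$
The first identity and (2.6) give $J(x)^2\le C\varepsilon$ for $|x|\le\kappa/(5\varepsilon)$.

Let $n=\lfloor R/2\rfloor$ and $\varphi(x)=(1-|x|/n)_+$. For $0\le l\le n$ put
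$$Y_l=\sum_x\varphi(x)\,\eta(x+l).$$
By (2.6), $m:=\mathbb E(Y_0-Y_n)\asymp R^2\varepsilon$. Moreover,
$$\operatorname{Var}Y_l=\tfrac12\sum_{x,y}\big(\varphi(x-l)-\varphi(y-l)\big)^2K(x,y)^2\le C.$$
Indeed, for $|x|\le R$ the second identity in (4.4) gives $|K(x,y)|\le C/|x-y|$ when $|y|\le\kappa/(6\varepsilon)$. Since $\sum J(y)^2=1$, it also bounds the sum of $K(x,y)^2$ over the remaining $y$ by $C\varepsilon$.

For $X_c$, the variables $Y_0$ and $Y_n$ have the same law, again with bounded variance. If $R/\theta^{1/4}\to\infty$, then $m\to\infty$, and Chebyshev's inequality for the event $\{Y_0-Y_n>m/2\}$ proves (iii).

For the lower bound in (ii) we may assume $R\le\theta^{1/4}$, so that $m\le C$. Fix a small $\tau>0$ and let $b$ be multiplication by $e^{i\tau\varphi}-1$. Let $K^{(l)}$ and $J^{(l)}$ be the shifts of $K$ and $J$ by $l$, restricted to the support of $\varphi$. Then
$$\Delta_l:=\mathbb Ee^{i\tau Y_l}=\det(1+bK^{(l)}).$$
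By (4.4), $K^{(l+1)}$ is a rank one perturbation of $K^{(l)}$, and $\|J^{(l)}\|^2\le CR\varepsilon$. Hence
$$\frac{\Delta_{l+1}}{\Delta_l}=1-J^{(l)\top}(1+bK^{(l)})^{-1}b\,J^{(l)}=1-i\tau\,\mathbb E(Y_l-Y_{l+1})+O(\tau^2R\varepsilon).$$
Multiplying over $l$, we get $\Delta_n/\Delta_0=\exp(-i\tau m+O(\tau^2m))$. The variance bound gives $|\Delta_0|\ge\frac12$ for small $\tau$. So $|\Delta_n-\Delta_0|\ge m/C$.

For $X_c$ the corresponding difference is zero. Therefore $4d_R(\theta)\ge m/C$, which completes the proof of Theorem 1.3. ∎

**Remark 4.1.** The last argument used only the invariance of $X_c$ under shifts of $x$. So no field with this invariance approximates $X_\theta$ at a better rate or on a larger window.

### Correlation functions

*Proof of Corollary 1.4.* In a bounded window, $X_c$ is determined by finitely many jumps of $\Xi_c$, and almost surely none of them occurs at a given time. So $\mathbf 1\{x\in X_c(p,q)\}$ is almost surely constant near a given $(p,q)$. The limit relation now follows from Theorem 1.3(i). Applying it with base point $(u_0(1+\varepsilon a),v_0(1+\varepsilon b))$, and with $x_0$ shifted by an integer, proves translation invariance.

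For points on a southeast-directed curve we may take $u_j=u_0e^{\varepsilon p_j}$ and $v_j=v_0e^{\varepsilon q_j}$. Put
$$t_j=\frac{p_j-q_j}2,\qquad b_j=\sqrt{u_jv_j}-\sqrt\theta\ \longrightarrow\ \frac{p_j+q_j}2.$$
By the addition formula for Bessel functions, the kernel (2.1), shifted by $x_0$, equals
$$\sum_{m,m'\in\mathbb Z}J_m(2b_j)J_{m'}(2b_l)\,K_{V_\theta}(t_j,x_j-m;\,t_l,x_l-m').$$
Here $|K_{V_\theta}|\le1$, and $K_{V_\theta}\to K_c$ pointwise by strong resolvent convergence. In the limit, the sum multiplies the integrand of (1.1) by $e^{(b_j-b_l)(\omega-\omega^{-1})}$. This gives the kernel in (1.3), up to the factor $e^{c(t_j-t_l)}$, which does not affect determinants. ∎
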